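\documentclass[11pt]{article}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{example}{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Prob}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\Haus}{\mathscr{H}^{d-1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ang}[1]{\langle #1\rangle}

\title{Exit Events of Bounded Variation on the Classical Wiener Space\\ and a Characterization by Harmonic Measure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We characterize the domains of $\R^d$ for which the Brownian bridges that stay in the domain form sets of finite perimeter: on bounded time intervals, two independent exit points must lie within distance $r$ with probability $O(r^{d-1})$. For the killed Wiener process in an arbitrary domain, we compute the boundary measure from the Ocone-Karatzas integrand and show that it lives over a rectifiable set. Every bounded Lipschitz domain satisfies the criterion, and a bounded simply connected planar domain satisfies it exactly when $1/\Psi'$ is in the Hardy space $H^1$, where $\Psi$ is its Riemann map.
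\end{abstract}

\section{Introduction}

The theory of functions of bounded variation ($BV$) on Wiener spaces goes back to M.~Fukushima and M.~Hino \cite{Fu,FH}, and its geometric side to L.~Ambrosio and his collaborators \cite{AMMP,AMP10}. On the classical Wiener space, M.~Pratelli and D.~Trevisan \cite{PT} identified the It\^o integrand of a $BV$ function with the predictable density of its measure derivative. They applied this extended Ocone-Karatzas formula to the level sets of the maximum, that is, to the event that a real Wiener process stays in a half-line.

The corresponding event for a domain $O\subset\R^d$ is the basic example of a set with boundary in path space. Finiteness of its perimeter is what one needs for a divergence theorem, and for the Skorokhod equation of the reflecting Ornstein-Uhlenbeck process. For Brownian bridges, integration-by-parts formulas were found by L.~Zambotti \cite{Za} for a half-line and by Y.~Hariya \cite{Ha} for smooth domains. Hino and H.~Uchida \cite{HU} proved the $BV$ property under a uniform exterior ball condition. Later Hino \cite{Hi} obtained a localized version for more singular domains, and commented, without proof, that the $BV$ property itself is likely to fail in general. The recent Besov estimates for exit times in \cite{CRZ}, which cover general diffusions, also require exterior spheres. Such conditions already exclude a polygon with a re-entrant corner, and we know of no necessary condition in the literature.

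Here we give a necessary and sufficient condition, with no assumption on the domain. Let $\tau$ be the exit time from $O$ of a Wiener process $W$, and let $\mu_t=\Prob(\tau\le t,\,W_\tau\in\cdot)$ be the part of harmonic measure collected up to time $t$. Theorem \ref{thm-main} says that the bridges staying in $O$ form a set of finite perimeter, for all endpoints and all durations, if and only if
\begin{equation}\label{eq-cond}
(\mu_t\otimes\mu_t)\{(z,z'):|z-z'|<r\}\le C_t\,r^{d-1}\qquad\text{for all } t,r>0 .
\end{equation}
The same condition is equivalent to the $BV$ property of all the functionals $f=\phi(W_T)I_{\{\tau>T\}}$ with $\phi\in C_c^\infty(O)$, and to $B^{3/2}_{2,\infty}$ regularity for the Dirichlet heat equation. On a Lipschitz boundary, \eqref{eq-cond} asks for a square integrable Poisson kernel, which is what B.~Dahlberg's theorem provides.

We then compute the derivative. The formula of \cite{PT} obtains the integrand $H$ by projecting $Df$, and in general a projection loses mass. For exit events nothing is lost: whenever $f$ is $BV$, the integrand has a limit at the exit time, and
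\[
|Df|(\Omega)=\sqrt T\,\E\big[|\nabla\phi(W_T)|;\,\tau>T\big]+\E\big[\sqrt\tau\,|H_{\tau-}|;\,\tau<T\big].
\]
Theorem \ref{thm-structure} determines the whole measure $Df$, and so gives a formula of Zambotti-Hariya type in every domain where one can hold. For bounded domains that are regular for the Dirichlet problem, Theorem \ref{thm-converse} adds a converse at a fixed horizon: the perimeter of $\{\tau>T\}$, finite or not, is the supremum of $\E[\sqrt S|H_S|]$ over stopping times $S$.

Finite perimeter in path space also constrains the geometry of $O$. The boundary measure is carried by paths that touch $\partial O$ exactly once, at a point of a rectifiable set (Proposition \ref{prop-polar} and Theorem \ref{thm-rect}). It follows that a nonzero harmonic measure satisfying \eqref{eq-cond} charges a Lipschitz graph. The closest result we know is that of \cite{AHM}, where harmonic measure is shown to be rectifiable on any set of finite $\Haus$ measure on which it is absolutely continuous. Condition \eqref{eq-cond} does not supply such a set, and our argument does not use singular integrals.

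Section \ref{sec-2} collects the tools. The criterion is proved in Section \ref{sec-3}, and the measure derivative is studied in Section \ref{sec-4}. Section \ref{sec-5} treats Lipschitz domains and planar domains, and gives examples of infinite perimeter.

\section{Notation and preliminary results}\label{sec-2}

\subsection{$BV$ functions}

Let $d\ge2$, $T>0$ and $\Omega=C_0([0,T];\R^d)$, with Wiener measure $\Prob$, canonical process $W$ and natural filtration $(\cF_t)$, which is not completed. For a stopping time $S$, the $\sigma$-algebra $\cF_S$ is generated by the stopped path. We write $\lambda$ for Lebesgue measure in time, and $\ang{\cdot,\cdot}_2$, $|\cdot|_2$ for the scalar product and norm of $L^2(0,T;\R^d)$. A \emph{smooth function} is a $C^1_b$ function $g$ of finitely many $W_t$. Its Malliavin derivative is $\nabla g=(\partial_tg)_{t\le T}$. For $h$ in the Cameron-Martin space we put $\partial_h^*g=\ang{\nabla g,h'}_2-g\,W(h')$, where $W(h')$ is the Wiener integral.

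We only need bounded functions. A bounded $f$ is $BV$ if there is an $L^2(0,T;\R^d)$-valued measure $Df$ of finite variation such that $D_hf=\ang{Df,h'}_2$ satisfies
\[
\int g\,dD_hf=-\E[f\,\partial_h^*g]
\]
for all $h$ and all smooth $g$. Otherwise we put $|Df|(\Omega)=\infty$. A set has \emph{finite perimeter} if its indicator is $BV$. For smooth $g$ one has $D(fg)=g\,Df+f\nabla g.\Prob$. We use the following known facts.

\begin{theorem}\label{thm-known}
Let $f$ be a bounded Borel function.
\begin{enumerate}
\item[(i)] $|Df|(\Omega)$ is the infimum of $\liminf_n\E|\nabla f_n|_2$ over uniformly bounded sequences of smooth functions converging to $f$ in $L^1(\Prob)$. It is lower semicontinuous in $L^1(\Prob)$.
\item[(ii)] Let $f$ be $BV$ and let $h$ be piecewise linear, with $|h'|_2=1$. Write $\omega=y+sh$, where $s=W(h')$ has the standard normal density $\varrho$ and is independent of $y$. For almost every $y$, the function $f_y(s)=f(y+sh)$ is in $BV_{loc}(\R)$, and $D_hf$ is the average over $y$ of the measures $\varrho\,Df_y$. The same is true of the positive and negative parts.
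\item[(iii)] Let $f=\E[f]+\int_0^TH_t\cdot dW_t$ be $BV$. Then $Df$, seen as an $\R^d$-valued measure on $\Omega\times[0,T]$, agrees with $H.(\Prob\otimes\lambda)$ on the predictable $\sigma$-algebra of $(\cF_t)$.
\end{enumerate}
\end{theorem}

For (i) and (ii) see \cite{FH,AMMP,AMP10}. Part (iii) is the formula of \cite{PT}. It is stated there for $d=1$; for square integrable $f$ the proof is an application of the It\^o isometry, and it is the same in every dimension.

The definitions, part (i) and the next two lemmas are valid in any abstract Wiener space. We shall apply them also to a Brownian bridge, after subtracting its mean.

Let $W'$ be an independent copy of $W$, and put
\[
W^\theta=\cos\theta\,W+\sin\theta\,W',\qquad J_\theta(f)=\E|f(W^\theta)-f(W)| .
\]
The pair $(W,W^\theta)$ is exchangeable. The next lemma is one half of a known characterization of $BV$, see \cite{Le,AMP15}. This coupling also underlies the Besov spaces of \cite{GY,CRZ}.

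\begin{lemma}\label{lem-noise}
For bounded $f$, $\ |Df|(\Omega)\le\sqrt{\pi/2}\,\liminf_{\theta\downarrow0}J_\theta(f)/\theta$.
\end{lemma}

\begin{proof}
By Jensen's inequality, $J_\theta$ is not increased by conditioning on finitely many $W_t$, nor by the Ornstein-Uhlenbeck semigroup. These two operations give uniformly bounded smooth $f_n\to f$ with $J_\theta(f_n)\le J_\theta(f)$. Since $J_\theta(f_n)/\theta\to\sqrt{2/\pi}\,\E|\nabla f_n|_2$ as $\theta\downarrow0$, Theorem \ref{thm-known}(i) applies.
\end{proof}

\begin{lemma}\label{lem-shift}
If $0\le f\le1$ and $h$ is in the Cameron-Martin space, then
\[
\E[f;\,f(\cdot+h)=0]\le|h'|_2\,(|Df|(\Omega)+1).
\]
\end{lemma}

\begin{proof}
The operators $L_sg=g(\cdot+sh)\exp(-sW(h')-s^2|h'|_2^2/2)$ are isometries of $L^1(\Prob)$. For smooth $g$ we have $\frac{d}{ds}L_sg=L_s\partial_h^*g$, so that $\E|L_1g-g|\le|h'|_2\,\E|\nabla g|_2+\E|g\,W(h')|$. By Theorem \ref{thm-known}(i), $\E|L_1f-f|\le|h'|_2(|Df|(\Omega)+1)$, which implies the claim.
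\end{proof}

\subsection{The killed Wiener process}

From now on $O\subset\R^d$ is a connected open set containing $0$, and $\tau=\inf\{t\ge0:W_t\notin O\}$. We write $\Prob_x$ for the law of the process started at $x$, defined for all times. The heat semigroup is $P_t$, with kernel $p_t(x-y)$. The killed semigroup is $Q_t\psi(x)=\E_x[\psi(W_t);\tau>t]$, so that $Q_t\psi=0$ outside $O$.

We recall some standard facts, for which we refer to \cite{PS,FOT}. The kernel $q_t(x,y)$ of $Q_t$ is symmetric, smooth and strictly positive on $]0,\infty[\times O\times O$. The Dirichlet form of $Q_t$ is $\frac12\int|\nabla u|^2$ on $W^{1,2}_0(O)$, and $\partial_tQ_t\psi=\frac12Q_t\Delta\psi$ for $\psi\in C_c^\infty(O)$; these two facts do not need connectedness. A point $z\in\partial O$ is \emph{regular} if $\Prob_x(\tau>t)\to0$ as $x\to z$, for every $t>0$. Starting from any point of $O$, the exit point $W_\tau$ is almost surely regular on $\{\tau<\infty\}$.

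For $0<t\le\infty$ we put
\[
\mu_t^x=\Prob_x(\tau\le t,\ \tau<\infty,\ W_\tau\in\cdot),\qquad\mu_t^\psi=\int_O\psi(x)\mu_t^x\,dx,\qquad\mu_t=\mu_t^0 .
\]
Thus $\mu=\mu_\infty$ is the harmonic measure with pole $0$. We fix a smooth radial probability density $\kappa$, supported in a closed ball contained in $O$ and centred at $0$.

\begin{lemma}\label{lem-killed}
\begin{enumerate}
\item[(i)] $\mu_t\le\mu_t^\kappa$, with equality for $t=\infty$. Given $x\in O$ and $\psi\in C_c(O)$, there is $C$ such that $\mu_t^x+\mu_t^{|\psi|}\le C\mu_{t+1}$ for all $t$.
\item[(ii)] The law of $(\tau,W_\tau)$ on $\{\tau<\infty\}$ is at most $C\,\lambda\otimes\mu$.
\item[(iii)] If $\psi$ is bounded and vanishes outside a bounded subset of $O$, then, as distributions on $\R^d$,
\begin{equation}\label{eq-dynkin}
\tfrac12\Delta\int_0^tQ_s\psi\,ds=\mu_t^\psi+Q_t\psi-\psi .
\end{equation}
When $O$ is bounded this holds also for $t=\infty$, with $Q_\infty=0$.
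\end{enumerate}
\end{lemma}

\begin{proof}
(i) Apply the strong Markov property at the exit from a ball centred at $0$, and average over the radius. This gives the first assertion. Next, $|\psi|\le Cq_1(0,\cdot)$ gives $\mu_t^{|\psi|}\le C\mu_{t+1}$. The bound for $\mu_t^x$ follows from this and from the first assertion, centred at $x$.

(ii) The exit time $S$ from a small ball centred at $0$ has a bounded density and is independent of $W_S$. It is therefore independent of $(\tau-S,W_\tau)$.

(iii) Integrate Dynkin's formula at time $t\wedge\tau$ against $\psi(x)dx$, and use the symmetry of $Q_s$.
\end{proof}

\subsection{The correlation bound}

For a finite positive measure $\nu$ on $\R^d$, we write
\[
[\nu]=\sup_{r>0}\,r^{1-d}\,(\nu\otimes\nu)\{|z-z'|<r\}.
\]
Since $p_\eps$ is a mixture of indicators of balls, and $p_\eps(x)\ge c\,\eps^{-d/2}$ for $|x|\le\sqrt\eps$,
\begin{equation}\label{eq-heat}
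[\nu]<\infty\quad\Longleftrightarrow\quad\int P_\eps\nu\,d\nu=O(\eps^{-1/2})\ \text{ as }\eps\downarrow0 .
\end{equation}

\begin{lemma}\label{lem-average}
Let $[\nu]<\infty$, and let $w\ge0$ be a bounded Borel function on $\R^d$ with $\Delta w\le C(\nu+1)$ in the sense of distributions. Assume that $\lim_{x\to z}w(x)=0$ for $\nu$-a.e.\ $z$. Then, as $\eps\downarrow0$,
\[
\int\sup_{0<\delta\le\eps}P_\delta w\,d\nu=O(\sqrt\eps).
\]
\end{lemma}

\begin{proof}
We have $\partial_sP_sw\le C(P_s\nu+1)$ everywhere, and $P_sw(z)\to0$ as $s\downarrow0$ for $\nu$-a.e.\ $z$. At such points the supremum is at most $C\int_0^\eps(P_s\nu(z)+1)\,ds$. Now integrate and use \eqref{eq-heat}.
\end{proof}

\section{A characterization}\label{sec-3}

\begin{theorem}\label{thm-main}
For any connected open set $O\ni0$, the following conditions are equivalent:
\begin{enumerate}
\item[(a)] $[\mu_t]<\infty$ for every finite $t$;
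\item[(b)] $\phi(W_T)I_{\{\tau>T\}}$ is $BV$, for every $T>0$ and $\phi\in C_c^\infty(O)$;
\item[(c)] for every $T>0$ and $x,y\in O$, the set of paths contained in $O$ has finite perimeter with respect to the law of the Brownian bridge from $x$ to $y$ in time $T$;
\item[(d)] for every finite $t$ and $\psi\in C_c^\infty(O)$, as $e\to0$ in $\R^d$,
\[
\sup_{s\le t}\int_{\R^d}|\nabla Q_s\psi(x+e)-\nabla Q_s\psi(x)|^2dx=O(|e|).
\]
\end{enumerate}
In (b) and (c) it is enough to consider arbitrarily large $T$, together with one nonzero $\phi\ge0$ or one pair $(x,y)$.
\end{theorem}

The link with harmonic measure comes from looking at $W^\theta$ at the moment when $W$ leaves the domain.

\begin{lemma}\label{lem-exit}
Let $\phi:\R^d\to[0,1]$ be Lipschitz and $f=\phi(W_T)I_{\{\tau>T\}}$. For $0<\theta<1$,
\[
J_\theta(f)\le C\theta+C\,\E\Big[\sup_{0<\delta\le2T\theta^2}P_\delta Q_{T-\tau}\phi(W_\tau);\ \tau\le T\Big].
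\]
The constant depends only on $d$ and on upper bounds for $T$, $\mathrm{Lip}(\phi)$ and $1/\mathrm{dist}(0,O^c)$.
\end{lemma}

\begin{proof}
By exchangeability, $J_\theta(f)\le\E|\phi(W_T^\theta)-\phi(W_T)|+2\E[f(W^\theta);\tau\le T]$, where $\tau$ is the exit time of $W$. The first term is at most $C\theta$. Since $W^\theta$ is a Wiener process in the filtration of $(W,W')$, the strong Markov property gives
\[
\E[f(W^\theta);\tau\le T]\le\E[Q_{T-\tau}\phi(W_\tau^\theta);\tau\le T].
\]
Given $W$, the vector $W_\tau^\theta-W_\tau$ is Gaussian, with mean $b=(\cos\theta-1)W_\tau$ and covariance $v\,\mathrm{Id}$, where $v=\tau\sin^2\theta$. We now use the elementary inequality
\begin{equation}\label{eq-gauss}
p_v(x-b)\le C_d\,p_{2v}(x)\qquad\text{if }|b|^2\le v .
\end{equation}
It applies unless $\theta|W_\tau|>\sqrt\tau$. On $\{\tau\le T\}$, this exceptional event has probability at most $\theta\,\E[\sup_{t\le T}|W_t|^2]^{1/2}\,\E[1/\tau]^{1/2}\le C\theta$.
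\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-main}]
(a)$\Rightarrow$(b). By linearity we may assume that $0\le\phi\le1$ and $\phi\ne0$. Since $\phi$ has compact support, $\phi\le CQ_r\phi$ for $1\le r\le T+1$. Hence
\[
Q_s\phi\le Cw\quad\text{for }0\le s\le T,\qquad\text{where }w=Q_{T+1}\phi .
\]
Formula \eqref{eq-dynkin} with $\psi=\Delta\phi$, and Lemma \ref{lem-killed}(i), give
\[
\Delta w=\mu_{T+1}^{\Delta\phi}+Q_{T+1}\Delta\phi\le C(\mu_{T+2}+1).
\]
Moreover $w$ tends to $0$ at regular points. By Lemma \ref{lem-average},
\begin{equation}\label{eq-w}
\int\sup_{0<\delta\le2T\theta^2}P_\delta w\,d\mu_{T+2}=O(\theta).
\end{equation}
Lemmas \ref{lem-exit} and \ref{lem-noise} now give (b).

\medskip
(a)$\Rightarrow$(c). Let $X$ be the bridge, $\ell$ its mean and $\tau$ its exit time. Put $X^\theta=\ell+\cos\theta\,(X-\ell)+\sin\theta\,\beta$, where $\beta$ is an independent centred bridge. Let $A$ be the set of paths contained in $O$. We must show that $\Prob(X\notin A,X^\theta\in A)=O(\theta)$. By time reversal, which exchanges $x$ and $y$, it suffices to estimate $\Prob(\tau\le T/2,\,X^\theta\in A)$.

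On $\{\tau\le T/2\}$, the law of $X$ stopped at $\tau$ has the bounded density $p_{T-\tau}(X_\tau-y)/p_T(x-y)$ with respect to $\Prob_x$. By Chebyshev's inequality, after discarding an event of probability $O(\theta)$ we may assume that
\[
|X_\tau|\le\theta^{-1/2},\qquad|X_\tau^\theta-X_\tau|\le\theta^{1/2},\qquad\theta|X_\tau-\ell_\tau|\le\sqrt{\tau/2}.
\]
The process $X^\theta$ is a bridge in the filtration of $(X,\beta)$. So, given the past at time $\tau$, the probability of $\{X^\theta\in A\}$ is at most
\[
\frac{q_{T-\tau}(X^\theta_\tau,y)}{p_{T-\tau}(X^\theta_\tau-y)}\le C\,\frac{w(X_\tau^\theta)}{p_{T-\tau}(X_\tau-y)},
\]
with $w$ as above. For the denominator we used the first two restrictions. For the numerator we used the parabolic Harnack inequality for $(s,y)\mapsto q_s(z,y)$, whose constant does not depend on $z$.

Given $X$, each coordinate of $X_\tau^\theta$ has variance $\sin^2\theta\;\tau(T-\tau)/T\ge\sin^2\theta\;\tau/2$. The third restriction therefore allows us to integrate over $\beta$ by means of \eqref{eq-gauss}. The remaining denominator cancels against the density of $X$, and we obtain
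\[
\Prob(\tau\le T/2,\,X^\theta\in A)\le C\theta+C\int\sup_{0<\delta\le2T\theta^2}P_\delta w\,d\mu_T^x .
\]
This is $O(\theta)$ by Lemma \ref{lem-killed}(i) and \eqref{eq-w}.

\medskip
(b) or (c)$\Rightarrow$(d). Fix $t$ and $\psi$, and choose $\chi\in C_c^\infty(O)$ with $\chi\ge|\psi|+|\Delta\psi|$. For small $e$, let $Q_s^e$ be the killed semigroup of $O_e=O\cap(O-e)$. We write $\ang{\cdot,\cdot}$ and $\|\cdot\|$ for the scalar product and norm of $L^2(\R^d)$.

Suppose that $f=\phi(W_T)I_{\{\tau>T\}}$ is $BV$, with $T\ge2t+2$ and $0\le\phi\le1$ nonzero. Let $h$ be the piecewise linear path that vanishes at $0$ and $T$ and equals $e$ on $[1,T-1]$. Let $s\le t$. If a path $\omega$ stays in $O$ but is outside $O_e$ at some time in $[1,1+2s]$, then $f(\omega+h)=0$. By Lemma \ref{lem-shift},
\[
\ang{q_1(0,\cdot),(Q_{2s}-Q^e_{2s})Q_{T-1-2s}\phi}\le C|e| .
\]
The operator $Q_{2s}-Q_{2s}^e$ preserves positivity, and both $q_1(0,\cdot)$ and $Q_{T-1-2s}\phi$ dominate a fixed positive multiple of $\chi$. Hence
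\begin{equation}\label{eq-loss}
\sup_{s\le t}\,\ang{\chi,(Q_{2s}-Q^e_{2s})\chi}\le C|e| .
\end{equation}
Under (c) we reach \eqref{eq-loss} in the same way, with $q_1(x,\cdot)$ and $q_{T-1-2s}(\cdot,y)$ as the two outer functions.

Put $u=Q_s\psi$ and $u_e=Q_s^e\psi\in W_0^{1,2}(O_e)\subset W^{1,2}_0(O)$. Testing the equation for $u$ with $u$ and $u_e$, and the equation for $u_e$ with $u_e$, we find
\begin{align*}
\|\nabla(u-u_e)\|^2&=-\ang{Q_s\Delta\psi,(Q_s-Q_s^e)\psi}+\ang{(Q_s-Q_s^e)\Delta\psi,Q_s^e\psi}\\
&\le2\ang{Q_s\chi,(Q_s-Q_s^e)\chi}\le2\ang{\chi,(Q_{2s}-Q_{2s}^e)\chi}\le C|e| .
\end{align*}
Since $O_{-e}=O_e+e$, we have
\[
u(\cdot+e)-u=(u-u_{-e})(\cdot+e)+Q_s^e\big(\psi(\cdot+e)-\psi\big)+(u_e-u).
\]
The middle term has Dirichlet integral $O(|e|^2)$, because $Q^e_s$ does not increase that integral. This proves (d).

\medskip
(d)$\Rightarrow$(a). Let $v=\int_0^tQ_s\kappa\,ds$. Then $\|\nabla v(\cdot+e)-\nabla v\|\le C|e|^{1/2}$ for all $e$. From
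\[
\Delta P_\eps v=\int\nabla p_\eps(e)\cdot\big(\nabla v(\cdot-e)-\nabla v\big)\,de
\]
we get $\|\Delta P_\eps v\|\le C\eps^{-1/4}$. By \eqref{eq-dynkin}, $\int P_{2\eps}\mu_t^\kappa\,d\mu_t^\kappa=\|P_\eps\mu_t^\kappa\|^2=O(\eps^{-1/2})$. We conclude by \eqref{eq-heat} and $\mu_t\le\mu_t^\kappa$.
\end{proof}

\section{The measure derivative and the Ocone-Karatzas integrand}\label{sec-4}

In this section $T$ is fixed, $\phi:O\to[0,1]$ is a Borel function that is not almost everywhere zero, and
\[
f=\phi(W_T)I_{\{\tau>T\}},\qquad U(t,x)=Q_{T-t}\phi(x),\qquad\zeta=\tau\wedge T .
\]
On $[0,T[\times O$, the function $U$ is a smooth positive solution of $\partial_tU+\frac12\Delta U=0$. The martingale $\E[f|\cF_t]=U(t,W_t)I_{\{t<\tau\}}$ is right-continuous, hence almost surely continuous. In particular $U(t,W_t)\to0$ as $t\uparrow\tau$, almost surely on $\{\tau<T\}$. By It\^o's formula, the Ocone-Karatzas integrand of $f$ is
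\[
H_t=\nabla U(t,W_t)I_{\{t<\zeta\}} .
\]
We always use this version, which is defined on every path.

Choose open sets $0\in O_1\Subset O_2\Subset\cdots$ with union $O$, and let $\zeta_k$ be the minimum of $(1-2^{-k})T$ and the exit time from $O_k$. These stopping times increase strictly to $\zeta$ on all of $\Omega$. When stopped at $\zeta_k$, the process $H$ is a bounded martingale and $\sqrt t\,|H_t|$ is a submartingale. So, by Fatou's lemma,
\[
N(f):=\sup_S\E\big[\sqrt S\,|H_S|\big]=\lim_k\E\big[\sqrt{\zeta_k}\,|H_{\zeta_k}|\big],
\]
where the supremum is over all stopping times $S\le T$.

\subsection{The form of the derivative}

\begin{proposition}\label{prop-polar}
Let $f$ be $BV$. There is a Borel unit vector $n:\Omega\to\R^d$ such that
\[
Df=I_{[0,\zeta]}\,m,\qquad\text{where }m=\zeta^{-1/2}\,n\,|Df| .
\]
Thus $D_hf=h(\zeta)\cdot m$. Moreover, $|m|$-almost every path with $\tau<T$ lies in $O$ at all times other than $\tau$.
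\end{proposition}

Note that $m$ is a finite measure on each set $\{\zeta\ge\eps\}$, $\eps>0$.

\begin{proof}
Write $Df=\sigma|Df|$ with $|\sigma|_2=1$. Let $0<s<T$, let $h$ be piecewise linear, and apply Theorem \ref{thm-known}(ii).

If $h=0$ on $[0,s]$, the set $\{\tau\le s\}$ is a union of lines parallel to $h$ on which $f=0$. Hence $|D_hf|(\tau\le s)=0$. If $h=0$ on $[s,T]$, then in the open set $\{\tau>s\}$ the function $f$ is locally constant along those lines. Hence $|D_hf|(\tau>s)=0$. Letting $s$ and $h$ run through countable dense families, we see that, $|Df|$-almost everywhere, $\sigma$ vanishes on $]\zeta,T[$ and is constant on $]0,\zeta[$. This is the first assertion.

If $h=0$ on $[s,T]$, the set $B_s=\{W_t\notin O\text{ for some }t\in[s,T]\}$ is also a union of lines on which $f=0$. So, almost everywhere on $B_s\cap\{\tau<s\}$, we have $h(\tau)\cdot n=0$ for a dense family of such $h$. This is impossible when $0<\tau<s$, and therefore $|m|(B_s\cap\{\tau<s\})=0$.
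\end{proof}

\subsection{Limits at the exit time}

In this subsection and the next, $f$ is $BV$ and $\phi\in L^2(O)$.

To describe $m$ we need test functions that depend on the future. Let $0<s\le T$, and let $G$ be a smooth function of $(W_t)_{s\le t\le T}$ with $0\le G\le1$. By the Markov property, for $t<s$,
\[
\E[fG|\cF_t]=V(t,W_t)I_{\{t<\tau\}},\qquad V(t,\cdot)=Q_{s-t}\chi,
\]
for a Borel function $\chi$ with $0\le\chi\le U(s,\cdot)$. In particular $0\le V\le U$. The integrand of $fG$ before time $\tau\wedge s$ is
\[
K_t=\nabla V(t,W_t).
\]
For $G=1$ and $s=T$ we recover $K=H$. In the next three lemmas we fix $0<s'<s$ and put $S_k=\zeta_k\wedge s'$. The derivative $\partial_tG$ does not depend on $t<s$, and we denote it by $G'$.

\begin{lemma}\label{lem-stop}
If $\eta$ is bounded, $\cF_{S_k}$-measurable, and vanishes on $\{S_k<\eps\}$ for some $\eps>0$, then
\begin{equation}\label{eq-stop}
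\int\eta G\,dm+\E[\eta fG']=\E[\eta K_{S_k}].
\end{equation}
In particular $\sup_k\E[\sqrt{S_k}\,|K_{S_k}|]<\infty$ and $N(f)\le|Df|(\Omega)$. The assumption $\phi\in L^2(O)$ is not needed here.
\end{lemma}

\begin{proof}
Apply Theorem \ref{thm-known}(iii) to $fG$, and test it with the left-continuous adapted process
\[
\delta^{-1}\eta\,I_{]S_k,\,(S_k+\delta)\wedge\zeta_{k+1}]},\qquad0<\delta<(s-s')/2 .
\]
The process $K$ is bounded and continuous up to time $\zeta_{k+1}\wedge\frac{s+s'}2$. Letting $\delta\downarrow0$ we obtain \eqref{eq-stop}, by dominated convergence. Now take for $\eta$ the components of $\sqrt{S_k}\,I_{\{S_k\ge\eps\}}K_{S_k}/|K_{S_k}|$, with $0/0=0$, and let $\eps\downarrow0$. Since $S_k\le\zeta$,
\[
\E[\sqrt{S_k}\,|K_{S_k}|]\le|Df|(\Omega)+\sqrt T\sup|G'| .
\]
The choice $G=1$, $s=T$, $s'=(1-2^{-k})T$ gives the bound on $N(f)$.
\end{proof}

A local martingale bounded in $L^1$ need not be uniformly integrable. Here the gradient structure rules this out. We adapt the observation of Stein and Weiss \cite{SW} that some power $p<1$ of the length of a harmonic gradient is subharmonic.

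\begin{lemma}\label{lem-hardy}
$\E[\sup_{t<\tau\wedge s'}\sqrt t\,|K_t|]<\infty$, and $K_t$ converges almost surely as $t\uparrow\tau\wedge s'$.
\end{lemma}

\begin{proof}
Since $\chi\in L^2(O)$, the spectral theorem and the boundedness of $Q_r:L^2\to L^\infty$ show that $\Delta V$ is bounded on $[0,s']\times O$. Put $Y_t=\sqrt t\,K_t$. Then
\[
dY_t=A_t\,dW_t+\frac{Y_t}{2t}\,dt,\qquad A_t=\sqrt t\,\nabla^2V(t,W_t),
\]
where $A_t$ is symmetric and has bounded trace. By separating the trace-free part, any symmetric matrix satisfies
\[
\|A\|_{op}\le\sqrt{(d-1)/d}\;\|A\|_{HS}+|\mathrm{tr}A|/d .
\]
Choose $p$ with $\frac{d-2}{d-1}<p<1$, so that $(2-p)(d-1)/d<1$, and let $\Phi(y)=(1+|y|^2)^{p/2}$. As $y\cdot\nabla\Phi(y)\ge0$, the drift of $\Phi(Y_t)$ is at least
\[
\frac p2\,(1+|Y_t|^2)^{p/2-1}\big(\|A_t\|_{HS}^2-(2-p)\|A_t\|_{op}^2\big)\ge-C .
\]
Hence $\Phi(Y_{t\wedge S_k})+Ct$, $t\le s'$, is a positive submartingale. By Lemma \ref{lem-stop} it is bounded in $L^{1/p}$, uniformly in $k$. Since $1/p>1$, Doob's inequality gives the first assertion. The second follows because a continuous local martingale converges almost surely on the event where it stays bounded.
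\end{proof}

The next lemma replaces the fact that, on a smooth boundary, both $\nabla U$ and $\nabla V$ are normal.

\begin{lemma}\label{lem-parallel}
Almost surely on $\{\tau\le s'\}$, we have $K_{\tau-}=R\,H_{\tau-}$ for some $R\in[0,1]$.
\end{lemma}

\begin{proof}
For $t<\tau\wedge s'$ put
\[
M_t=U(t,W_t),\qquad R_t=\frac{V(t,W_t)}{M_t}\in[0,1],\qquad b_t=\frac{K_t-R_tH_t}{M_t},\qquad c_t=\frac{H_t}{M_t}.
\]
By It\^o's formula,
\[
dR=b\cdot dW-b\cdot c\,dt,\qquad d\log M=c\cdot dW-\tfrac12|c|^2dt .
\]
Let $\rho_k$ be the first time in $[S_k,\tau\wedge s'[$ at which $|b|\le|c|/k$, or $\tau\wedge s'$ if there is none. On $[S_k,\rho_k[$ the bounded process $\exp(4kR)$ has drift
\[
\exp(4kR)\,(8k^2|b|^2-4k\,b\cdot c)\ge4k^2|b|^2\ge4|c|^2 .
\]
After localization, this gives $\E\int_{S_k}^{\rho_k}|c|^2dt<\infty$. On $\{\tau\le s'\}$, however, $\log M_t\to-\infty$ as $t\uparrow\tau$, which forces $\int_{S_k}^\tau|c|^2dt=\infty$. So $\rho_k<\tau$ almost surely on this event, and
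\[
|K_{\rho_k}-R_{\rho_k}H_{\rho_k}|\le|H_{\rho_k}|/k .
\]
Both $H$ and $K$ converge at $\tau$ by Lemma \ref{lem-hardy}, and $\rho_k\to\tau$. Take for $R$ a limit point of $(R_{\rho_k})$.
\end{proof}

\subsection{Statement and proof of the structure theorems}

\begin{theorem}\label{thm-structure}
Let $\phi\in L^2(O)$ and let $f$ be $BV$.
\begin{enumerate}
\item[(i)] For $s$, $G$ and $K$ as above, and every bounded $\cF_\zeta$-measurable $\eta$ that vanishes outside $\{\eps<\tau<s\}$ for some $\eps>0$,
\begin{equation}\label{eq-m}
\int\eta G\,dm=\E[\eta K_{\tau-}].
\end{equation}
These identities determine $m$ on $\{\tau<T\}$.
\item[(ii)] On $\{\tau<T\}$, the restriction of $|m|$ to $\cF_\zeta$ is $|H_{\tau-}|.\Prob$, and $n=H_{\tau-}/|H_{\tau-}|$ holds $|m|$-almost everywhere.
\item[(iii)] If $\phi\in C_c^\infty(O)$, then $m=\nabla\phi(W_T).\Prob$ on $\{\tau\ge T\}$, and
\[
|Df|(\Omega)=N(f)=\sqrt T\,\E\big[|\nabla\phi(W_T)|;\tau>T\big]+\E\big[\sqrt\tau\,|H_{\tau-}|;\tau<T\big].
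\]
\end{enumerate}
\end{theorem}

\begin{proof}
Fix $\eps<s'<s$ and $i\le j$. Let $\eta$ be bounded and $\cF_{S_j}$-measurable, with $\eta=0$ on $\{S_i\le\eps\}$. By Lemma \ref{lem-hardy} we can let $k\to\infty$ in \eqref{eq-stop}:
\[
\int\eta G\,dm+\E[\eta fG']=\E[\eta K_{(\tau\wedge s')-}].
\]
Each term is the integral of $\eta$ with respect to a measure that is finite on $\{\tau>\eps\}$. A monotone class argument, followed by $i\to\infty$, extends the identity to every bounded $\eta$ that vanishes on $\{\tau\le\eps\}$ and is measurable for $\bigvee_j\cF_{S_j}=\cF_{\tau\wedge s'}$. If $\eta$ also vanishes on $\{\tau>s'\}$, then $\eta f=0$, and we have \eqref{eq-m}. We may then let $s'\uparrow s$. Indeed $|K_{\tau-}|\le|H_{\tau-}|$ by Lemma \ref{lem-parallel}, and $\E[\sqrt\tau|H_{\tau-}|;\tau<T]\le N(f)<\infty$ by Fatou's lemma.

On $\{\eps<\tau<T\}$, let $\mathcal G_j$ be the $\sigma$-algebra generated by $\cF_\zeta$ and by the path from the first multiple of $2^{-j}T$ larger than $\tau$ onwards. On the event where that multiple equals $s$, it is generated by the products $\eta G$. By continuity of paths, the increasing sequence $(\mathcal G_j)$ generates the Borel $\sigma$-algebra. This completes (i). It also shows that a finite real measure on $\{\eps<\tau<T\}$ is positive as soon as it gives a nonnegative integral to all the products $\eta G$ in (i) with $\eta\ge0$.

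Let $n_0$ be an $\cF_\zeta$-measurable unit vector that equals $H_{\tau-}/|H_{\tau-}|$ wherever this limit exists and is nonzero. By \eqref{eq-m} and Lemma \ref{lem-parallel}, for $\eta\ge0$,
\[
\int\eta G\,n_0\cdot dm\ge0,\qquad\int\eta G\,(\mathrm{Id}-n_0\otimes n_0)\,dm=0 .
\]
Hence $m=n_0|m|$ on $\{\tau<T\}$. Taking $G=1$ and $s=T$ in \eqref{eq-m}, we get $\int\eta\,d|m|=\E[\eta|H_{\tau-}|]$. In particular $H_{\tau-}$ exists and is nonzero $|m|$-almost everywhere on $\{\tau<T\}$. This proves (ii).

For (iii), $f$ equals $\phi(W_T)$ on the open set $\{\tau>T\}$, and it vanishes on a neighbourhood of $\{\tau=T\}$. Theorem \ref{thm-known}(ii) therefore gives $m$ on $\{\tau\ge T\}$. Since $|Df|=\sqrt\zeta\,|m|$, the formula for $|Df|(\Omega)$ follows from (ii). Its right member is $\E[\sqrt\zeta\,|H_{\zeta-}|]$, which is at most $N(f)$ by Fatou's lemma. The opposite inequality is in Lemma \ref{lem-stop}.
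\end{proof}

\begin{remark}
For smooth $O$, the limit $K_{\tau-}$ is the normal derivative of $V$ times the normal, and the density of $(\tau,W_\tau)$ is half the normal derivative of $q_t(0,\cdot)$. So \eqref{eq-m} contains the product of two normal derivatives of the heat kernel, as in \cite{Ha}.
\end{remark}

We now show that $H_{\tau-}$ is a normal derivative in every domain. A vector $a\ne0$ is called a \emph{one-sided gradient} of a Borel function $u$ at $z$ if, as $r\downarrow0$,
\[
r^{-1}u(z+rx)\to a\cdot x\qquad\text{locally in measure on }\{x:a\cdot x>0\}.
\]
A \emph{Lipschitz graph} is the graph of a Lipschitz function over some hyperplane of $\R^d$. The next lemma is a variant of the usual cone criterion for rectifiability.

\begin{lemma}\label{lem-cone}
The points at which $u$ has a one-sided gradient can be covered by countably many Lipschitz graphs. At $\Haus$-almost every point of any given Lipschitz graph, every one-sided gradient is normal to that graph.
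\end{lemma}

\begin{proof}
For $q\in\mathbb Q^d\setminus\{0\}$, rational $\gamma>0$ and $j\ge1$, let $E(q,\gamma,j)$ be the set of points $z$ with the following property: for all $r<1/j$, the inequality
\[
|u(y)-q\cdot(y-z)|\le\gamma|q|r
\]
holds on $\{y\in B(z,4r):q\cdot(y-z)>0\}$, outside a set of measure less than $\frac12|B(0,r)|$. If $a$ is a one-sided gradient at $z$ and $\gamma$ is given, then $z\in E(q,\gamma,j)$ for $q$ close to $a$ and $j$ large.

Let $z,z'\in E(q,\gamma,j)$ with $0<r=|z-z'|<1/j$. Both half-balls contain $B(z+2rq/|q|,r)$, so the two inequalities hold at a common point $y$. Subtracting them,
\[
|q\cdot(z-z')|\le2\gamma|q|\,|z-z'| .
\]
With $\gamma=1/4$, this shows that $E(q,\gamma,j)$ is locally contained in a Lipschitz graph. On a given graph, almost every point of $E(q,\gamma,j)$ is a point of differentiability of the graph and a density point of this set. There, all tangent vectors $v$ satisfy $|q\cdot v|\le2\gamma|q||v|$. Let $\gamma\to0$ and $q\to a$.
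\end{proof}

Among all countable unions of Lipschitz graphs, we choose one, $\Gamma$, of maximal harmonic measure.

\begin{theorem}\label{thm-rect}
Let $\phi\in L^2(O)$ and let $f$ be $BV$. The following statements hold almost surely on $\{\tau<T,\,H_{\tau-}\ne0\}$, and hence $|m|$-almost everywhere on $\{\tau<T\}$:
\begin{enumerate}
\item[(i)] $H_{\tau-}$ is a one-sided gradient of $U(\tau,\cdot)$ at $W_\tau$;
\item[(ii)] $W_\tau\in\Gamma$;
\item[(iii)] if \eqref{eq-cond} holds, $H_{\tau-}$ is normal to $\Gamma$ at $W_\tau$.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) Fix a unit vector $e$ and rational times $0<t_0<s'<T$. Put $h(t)=\min(t/t_0,1)\,e$ and
\[
B=\{t_0<\tau<s',\ e\cdot H_{\tau-}>0\}\in\cF_\zeta .
\]
We claim that $\Prob$-almost every $\omega\in B$ satisfies
\begin{equation}\label{eq-push}
\tau(\omega+\rho h)>\tau(\omega)\qquad\text{for almost every sufficiently small }\rho>0 .
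\end{equation}
Let $u\ge0$ be in $BV_{loc}(\R)$. By one-sided differentiation of measures on the line, $(Du)^+$-almost every $x$ satisfies $Du([x,x+\rho])>0$ for all small $\rho>0$. At such a point, $u(x+\rho)>0$ for almost every small $\rho>0$. By Theorem \ref{thm-known}(ii), $(D_hf)^+$-almost every $\omega$ therefore has $f(\omega+\rho h)>0$ for almost every small $\rho>0$. On $B$ this implies \eqref{eq-push}. Now \eqref{eq-push} depends only on the path stopped at $\tau$. By Theorem \ref{thm-structure}(ii), on $B$ the measure $D_hf=(e\cdot n)|m|$ is positive, and its restriction to $\cF_\zeta$ is equivalent to $\Prob$. The claim follows.

For rational $t_1>0$ and $q\in\mathbb Q^d$, put
\[
F_{t_1,q}=\sup\{|H_t-q|:t_1\le t<\tau\wedge s'\},\qquad\sup\emptyset=0 .
\]
These functions are integrable by Lemma \ref{lem-hardy}. By Lebesgue's differentiation theorem on the lines parallel to $h$, for almost every $\omega$ and all $t_1,q$,
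\[
\lim_{r\downarrow0}\frac1r\int_0^rF_{t_1,q}(\omega+\rho h)\,d\rho=F_{t_1,q}(\omega).
\]
Take such an $\omega\in B$ satisfying \eqref{eq-push}, and write $\tau=\tau(\omega)$, $z=\omega(\tau)$, $a=H_{\tau-}(\omega)$. If $t_1<\tau<\tau(\omega+\rho h)$, then $|\nabla U(\tau,z+\rho e)-q|\le F_{t_1,q}(\omega+\rho h)$. Letting first $r\downarrow0$, and then $t_1\uparrow\tau$ and $q\to a$, we obtain
\begin{equation}\label{eq-ray}
\lim_{r\downarrow0}\frac1r\int_0^r|\nabla U(\tau,z+\rho e)-a|\,d\rho=0 .
\end{equation}

By Fubini's theorem, almost surely on $\{\tau<T\}$, \eqref{eq-ray} holds for almost every direction $e$ with $e\cdot a>0$. The function $U(\tau,\cdot)$ belongs to $W^{1,2}(\R^d)$. So, on almost every open ray from $z$, it agrees almost everywhere with a locally absolutely continuous function whose derivative is $e\cdot\nabla U$. It tends to $0$ at $z$, because $z$ is regular. Thus, for almost every $e$ with $e\cdot a>0$, we have $U(\tau,z+\rho e)=\rho\,a\cdot e+o(\rho)$ outside a null set of $\rho$. This implies (i).

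(ii) For each fixed $t$, the points outside $\Gamma$ at which $U(t,\cdot)$ has a one-sided gradient form a $\mu$-null set, by Lemma \ref{lem-cone} and the maximality of $\Gamma$. The set of such pairs $(t,z)$ is a projection of a Borel set, hence universally measurable, and it is $\lambda\otimes\mu$-null. By Lemma \ref{lem-killed}(ii), the pair $(\tau,W_\tau)$ almost surely avoids it.

(iii) Restrict $\mu_t$ to a Lipschitz graph and project it onto the underlying hyperplane. By \eqref{eq-cond}, the averages of the projected measure over balls of radius $r$ are bounded in $L^2(\R^{d-1})$ as $r\downarrow0$, so this measure has a density. Letting $t\to\infty$, we find $\mu\ll\Haus$ on $\Gamma$. Now repeat the proof of (ii), using the second assertion of Lemma \ref{lem-cone}.
\end{proof}

\subsection{A converse}

The next result decides the $BV$ property at a fixed horizon from the integrand alone. It includes the case $\phi=1$.

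\begin{theorem}\label{thm-converse}
Let $O$ be bounded, with all its boundary points regular. Then $f$ is $BV$ if and only if $N(f)<\infty$, and in every case
\[
|Df|(\Omega)=\sup_S\E\big[\sqrt S\,|H_S|\big].
\]
\end{theorem}

\begin{proof}
By Lemma \ref{lem-stop}, we only have to prove $|Df|(\Omega)\le N(f)$. Fix $T'<T$ and $0<\alpha<U(0,0)$. By regularity, $U$ is continuous on $[0,T']\times\R^d$. Hence $U_\alpha=(U-\alpha)^+$ has compact support in $[0,T']\times O$, and it is Lipschitz in $x$, uniformly for $t\le T'$. Put
\[
S=T'\wedge\inf\{t:U(t,W_t)\le\alpha\},\qquad g=U_\alpha(S,W_S).
\]
On $\{S=T'\}$ we have $g(W^\theta)\le U_\alpha(S,W_S^\theta)$, where $S$ is evaluated on $W$. On $\{S<T'\}$ we have $g(W)=0$, and by optional stopping the conditional expectation of $g(W^\theta)$, given the past of $(W,W')$ at time $S$, is at most $U_\alpha(S,W_S^\theta)$. Therefore
\[
J_\theta(g)=2\,\E\big(g(W^\theta)-g(W)\big)^+\le2\,\E\big(U_\alpha(S,W_S^\theta)-U_\alpha(S,W_S)\big)^+ .
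\]
Divide by $\theta$. By dominated convergence the right member tends to $2\E(H_S\cdot W'_S)^+=\sqrt{2/\pi}\,\E[\sqrt S|H_S|]$. Lemma \ref{lem-noise} gives $|Dg|(\Omega)\le N(f)$. Finally, $g\to\E[f|\cF_{T'}]$ in $L^1$ as $\alpha\downarrow0$, and $\E[f|\cF_{T'}]\to f$ as $T'\uparrow T$. We conclude by lower semicontinuity.
\end{proof}

\section{Applications}\label{sec-5}

\subsection{The case of Lipschitz domains}

We use Dahlberg's theorem \cite{Da77,Da79} in the following form. In a bounded Lipschitz domain, the nontangential maximal function of the harmonic extension of $g\in C(\partial O)$ has $L^2(\partial O)$ norm at most $C\|g\|_{L^2(\partial O)}$.

\begin{proposition}\label{prop-lip}
Every bounded Lipschitz domain satisfies the conditions of Theorem \ref{thm-main}. Moreover, for every $T$, the set $\{\tau>T\}$ has finite perimeter and the random variable $\tau\wedge T$ is $BV$.
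\end{proposition}

\begin{proof}
Let $\bar\mu=\int_O\mu_\infty^x\,dx$. The integral $\int g\,d\bar\mu$ is the integral over $O$ of the harmonic extension of $g$. So Dahlberg's theorem shows that $\bar\mu$ has a density $k\in L^2(\partial O)$. From $2k(z)k(z')\le k(z)^2+k(z')^2$ and $\Haus(\partial O\cap B(z,r))\le Cr^{d-1}$, we get $[\bar\mu]<\infty$. Since $\mu=\mu_\infty^\kappa\le C\bar\mu$, condition (a) holds.

Put $u_s=Q_s1$ and $v=\int_0^\infty u_s\,ds$. The function $v(x)=\E_x[\tau]$ is bounded, tends to $0$ at the boundary, and satisfies $\frac12\Delta v=\bar\mu-I_O$ by \eqref{eq-dynkin}. Let $\eps=2T\theta^2$. For $\delta\le\eps\le s$,
\[
P_\delta u_s\le P_\delta P_{\eps-\delta}\,u_{s-\eps+\delta}\le P_\eps u_{s-\eps}.
\]
By Lemmas \ref{lem-exit}, \ref{lem-killed}(ii) and \ref{lem-average}, uniformly for $t\le T$ and small $\theta$,
\[
J_\theta(I_{\{\tau>t\}})\le C\theta+C\int_0^t\!\!\int\sup_{0<\delta\le\eps}P_\delta u_s\,d\mu\,ds\le C\theta+C\eps+C\int P_\eps v\,d\bar\mu\le C\theta .
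\]
The same bound holds for $\tau\wedge T=\int_0^TI_{\{\tau>t\}}dt$. We conclude by Lemma \ref{lem-noise}.
\end{proof}

\begin{remark}
In a Lipschitz domain, Theorem \ref{thm-rect} identifies $n$ on $\{\tau<T\}$ with the inner normal at $W_\tau$. Also, the set of bridges contained in $O$ is open, so the Ornstein-Uhlenbeck form on it is closable. As in \cite{HU}, condition (c) and \cite[Theorem 4.2]{FH} then give the Skorokhod equation of the reflecting Ornstein-Uhlenbeck process on this set, now for every domain satisfying \eqref{eq-cond}.
\end{remark}

\subsection{The case of simply connected planar domains}

\begin{proposition}\label{prop-plane}
Let $O\subset\R^2$ be bounded and simply connected, and let $\Psi$ map the unit disc conformally onto $O$, with $\Psi(0)=0$. The conditions of Theorem \ref{thm-main} hold if and only if $1/\Psi'$ belongs to the Hardy space $H^1$, that is,
\[
\sup_{\rho<1}\int_0^{2\pi}\frac{d\alpha}{|\Psi'(\rho e^{i\alpha})|}<\infty .
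\]
\end{proposition}

\begin{proof}
Let $g=-\log|\Psi^{-1}|$ in $O$ and $g=0$ elsewhere. Let $\tau_\rho$ be the exit time from $O_\rho=\Psi(B(0,\rho))$. By conformal invariance,
\[
I(\rho):=\E|\nabla g(W_{\tau_\rho})|=\frac1{2\pi\rho}\int_0^{2\pi}\frac{d\alpha}{|\Psi'(\rho e^{i\alpha})|}.
\]
Below, $\rho$ is close to $1$ and the constants do not depend on it.

Suppose that $I(\rho)$ is bounded, and let $\phi\in C_c^\infty(O)$ with $0\le\phi\le1$. The function $g_\rho=(\min(g,1)+\log\rho)^+$ is Lipschitz on $\R^2$, superharmonic in $O_\rho$, and zero outside $O_\rho$. Since $\phi\le Cg_\rho$, the killed semigroup of $O_\rho$ keeps $\phi$ below $Cg_\rho$. Apply Lemma \ref{lem-exit} in $O_\rho$ to $f_\rho=\phi(W_T)I_{\{\tau_\rho>T\}}$. By dominated convergence,
\[
\limsup_{\theta\downarrow0}J_\theta(f_\rho)/\theta\le C+C\,I(\rho).
\]
Lemma \ref{lem-noise} and lower semicontinuity, as $\rho\uparrow1$, give (b).

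Conversely, assume (a). By the theorem of Cranston and McConnell \cite{CM}, every Doob transform of the killed planar Wiener process by a positive harmonic function has expected lifetime at most $C|O|$. Thus $\E[\tau\,|\,W_\tau\in B]\le C|O|$ whenever $\mu(B)>0$. Hence $\mu\le2\mu_t$ for large $t$, and $[\mu]<\infty$.

The function $v=\int_0^\infty Q_s\kappa\,ds$ is continuous, equals $g/\pi$ near $\partial O$, and satisfies $\frac12\Delta v=\mu-\kappa$. For small $e$, the exit time $S$ from $O\cap(O-e)$ is larger than $\tau_\rho$. Up to time $S$, the process $v(W_t+e)-v(W_t)$ is a martingale plus a drift of rate $O(|e|)$. At time $S$, one of its two terms vanishes. Therefore
\[
\E|v(W_{\tau_\rho}+e)-v(W_{\tau_\rho})|\le\int v(z+e)\,\mu(dz)+\int v(z-e)\,\mu_\infty^e(dz)+C|e| .
\]
By Harnack's inequality, $\mu^e_\infty\le C\mu$. The average of the right member over $|e|<r$ is thus at most $C\int P_{r^2}v\,d\mu+Cr$, which is at most $Cr$ by Lemma \ref{lem-average}. Dividing by $r$ and letting $r\downarrow0$, we get $I(\rho)\le C$.
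\end{proof}

\begin{example}
Let $O$ be the unit disc with the segment $[1/2,1[$ removed. Then $\Psi'$ has a simple zero at the boundary point that is mapped to the tip of the slit. So $1/\Psi'\notin H^1$, and $\{\tau>T\}$ has infinite perimeter for all large $T$. By Proposition \ref{prop-lip}, every corner of opening less than $2\pi$ is allowed.
\end{example}

\subsection{The case of singular boundaries}

\begin{corollary}\label{cor-unrect}
Assume that $\mu\ne0$. If $\mu$ vanishes on every Lipschitz graph, then $\{\tau>T\}$ has infinite perimeter for every $T>0$. If instead \eqref{eq-cond} holds, then some Lipschitz graph has positive harmonic measure, and it meets $\partial O$ in a set of positive $\Haus$ measure.
\end{corollary}

\begin{proof}
Suppose that $\mu(\Gamma)=0$ and that $f=\phi(W_T)I_{\{\tau>T\}}$ is $BV$ for some $T$ and some nonzero $\phi\in C_c^\infty(O)$, $0\le\phi\le1$. By Theorem \ref{thm-rect}, $H_{\tau-}=0$ almost surely on $\{\tau<T\}$. By Theorem \ref{thm-structure}, $D_hf=0$ whenever $h(T)=0$. So the conditional expectation of $f$ given $(W_{t_1},\dots,W_{t_j},W_T)$ depends only on $W_T$, and in the limit
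\[
f=\E[f|W_T]=\phi(W_T)\,q_T(0,W_T)/p_T(W_T).
\]
The right member is positive whenever $\phi(W_T)>0$. Hence $\E[\phi(W_T);\tau<T]=0$, and the strong Markov property gives $\Prob(\tau<T)=0$. By the parabolic Harnack inequality, $\Prob_x(\tau\le T/2)=0$ for all $x\in O$. Iterating, we get $\mu=0$, a contradiction.

The first assertion follows, because multiplication by $\phi(W_T)$ preserves $BV$. The second follows from Theorem \ref{thm-main} and from the absolute continuity shown in the proof of Theorem \ref{thm-rect}(iii).
\end{proof}

\begin{example}
Condition \eqref{eq-cond} fails for every bounded domain with purely unrectifiable boundary, such as the von Koch snowflake. It fails also for the domains of Wolff \cite{Wo} in $\R^3$ whose harmonic measure vanishes on all sets of dimension $2$. Thus the dimension of harmonic measure may exceed $d-1$ while the perimeter is infinite.
\end{example}

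\begin{example}
A single singular boundary point can make the perimeter infinite, in any dimension. In the punctured unit ball choose disjoint closed balls $B_j$, of radii $r_j$, that shrink to a point $z_0$ of that punctured ball lying in none of them. Let $E_j\subset B_j$ be a concentric closed ellipsoid with $d-2$ semiaxes equal to $r_j/2$ and two equal to $\delta_j<r_j/2$. Let $O$ be the unit ball with $z_0$ and all the $E_j$ removed. Its boundary is smooth away from $z_0$.

The hitting estimate for small discs in the plane gives $\mu_1(E_j)\ge c_j/|\log\delta_j|$, where $c_j>0$ does not depend on the sequence $(\delta_i)$. Moreover, $E_j$ can be split into $C\delta_j^{2-d}$ sets of diameter less than $\delta_j$. By the Cauchy-Schwarz inequality,
\[
[\mu_1]\ge\frac{c_j^2}{C\,\delta_j\log^2\delta_j}.
\]
If $\delta_j\to0$ fast enough, then $[\mu_1]=\infty$. By Theorem \ref{thm-main}, $I_{\{\tau>T\}}$ is not $BV$ for large $T$, in agreement with the expectation expressed in \cite{Hi}.
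\end{example}

\begin{thebibliography}{99}

\bibitem{AMMP} L.~Ambrosio, S.~Maniglia, M.~Miranda Jr., D.~Pallara, $BV$ functions in abstract Wiener spaces, J. Funct. Anal. 258 (2010) 785--813.

\bibitem{AMP10} L.~Ambrosio, M.~Miranda Jr., D.~Pallara, Sets with finite perimeter in Wiener spaces, perimeter measure and boundary rectifiability, Discrete Contin. Dyn. Syst. 28 (2010) 591--606.

\bibitem{AMP15} L.~Ambrosio, M.~Miranda Jr., D.~Pallara, Some fine properties of $BV$ functions on Wiener spaces, Anal. Geom. Metr. Spaces 3 (2015) 212--230.

\bibitem{AHM} J.~Azzam, S.~Hofmann, J.~M.~Martell, S.~Mayboroda, M.~Mourgoglou, X.~Tolsa, A.~Volberg, Rectifiability of harmonic measure, Geom. Funct. Anal. 26 (2016) 703--728.

\bibitem{CRZ} Y.~Chen, J.~Ren, H.~Zhang, Geiss-Besov regularity of exit times of diffusion processes, arXiv:2611.23763 (2026).

\bibitem{CM} M.~Cranston, T.~R.~McConnell, The lifetime of conditioned Brownian motion, Z. Wahrsch. Verw. Gebiete 65 (1983) 1--11.

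\bibitem{Da77} B.~E.~J.~Dahlberg, Estimates of harmonic measure, Arch. Rational Mech. Anal. 65 (1977) 275--288.

\bibitem{Da79} B.~E.~J.~Dahlberg, On the Poisson integral for Lipschitz and $C^1$-domains, Studia Math. 66 (1979) 13--24.

\bibitem{Fu} M.~Fukushima, $BV$ functions and distorted Ornstein Uhlenbeck processes over the abstract Wiener space, J. Funct. Anal. 174 (2000) 227--249.

\bibitem{FH} M.~Fukushima, M.~Hino, On the space of $BV$ functions and a related stochastic calculus in infinite dimensions, J. Funct. Anal. 183 (2001) 245--268.

\bibitem{FOT} M.~Fukushima, Y.~Oshima, M.~Takeda, Dirichlet Forms and Symmetric Markov Processes, de Gruyter, 1994.

\bibitem{GY} S.~Geiss, J.~Ylinen, Decoupling on the Wiener space, related Besov spaces, and applications to BSDEs, Mem. Amer. Math. Soc. 272 (2021), arXiv:1409.5322.

\bibitem{Ha} Y.~Hariya, Integration by parts formulae for Wiener measures restricted to subsets in $\R^d$, J. Funct. Anal. 239 (2006) 594--610.

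\bibitem{Hi} M.~Hino, Functions of locally bounded variation on Wiener spaces, arXiv:1403.3151 (2014).

\bibitem{HU} M.~Hino, H.~Uchida, Reflecting Ornstein-Uhlenbeck processes on pinned path spaces, RIMS K\^oky\^uroku Bessatsu B6 (2008), arXiv:0711.2144.

\bibitem{Le} M.~Ledoux, Semigroup proofs of the isoperimetric inequality in Euclidean and Gauss space, Bull. Sci. Math. 118 (1994) 485--510.

\bibitem{PS} S.~C.~Port, C.~J.~Stone, Brownian Motion and Classical Potential Theory, Academic Press, 1978.

\bibitem{PT} M.~Pratelli, D.~Trevisan, Functions of bounded variation on the classical Wiener space and an extended Ocone-Karatzas formula, Stochastic Process. Appl. 122 (2012) 2383--2399.

\bibitem{SW} E.~M.~Stein, G.~Weiss, On the theory of harmonic functions of several variables I, Acta Math. 103 (1960) 25--62.

\bibitem{Wo} T.~Wolff, Counterexamples with harmonic gradients in $\R^3$, in: Essays on Fourier Analysis in Honor of Elias M. Stein, Princeton Univ. Press, 1995, 321--384.

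\bibitem{Za} L.~Zambotti, Integration by parts formulae on convex sets of paths and applications to SPDEs with reflection, Probab. Theory Related Fields 123 (2002) 579--600.

\end{thebibliography}

\end{document}
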